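# A multiplier proof of the optimal decay rate for Kelvin–Voigt damping with a jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Sun proved that waves with piecewise smooth Kelvin–Voigt damping decay like $1/t$ in the energy norm, and that this rate is optimal when the undamped region is a ball. Their proof uses semiclassical analysis of boundary value problems at two scales. We give a short proof of the whole theorem, under weaker hypotheses. The resolvent estimate needs only integration by parts and one mollification. Optimality follows from Green's formula. As a supplement, we show that in dimension at least three the rate is optimal for every smooth interface.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded, open and connected. Let $\Omega_2\Subset\Omega$ be a nonempty open set with $C^2$ boundary $\Sigma$, and put $\Omega_1=\Omega\setminus\overline{\Omega_2}$. We consider
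$$
\partial_t^2u-\Delta u-\operatorname{div}(a\nabla\partial_tu)=0,\qquad u|_{\partial\Omega}=0 .
$$
The measurable coefficient $a$ satisfies the following assumption.

**(A)** $a=0$ in $\Omega_2$, and $m\le a\le Cm$ in $\Omega_1$, where $m:\overline{\Omega_1}\to[0,\infty)$ is Lipschitz and positive on $\partial\Omega_1=\Sigma\cup\partial\Omega$.

Taking $m=a$ covers the hypothesis of Burq and Sun [5], namely $0\le a\in C^\infty(\overline{\Omega_1})$ with $\inf_{\partial\Omega_1}a>0$. Taking $m$ constant covers every bounded measurable $a$ with $\inf_{\Omega_1}a>0$.

Let $\mathcal H=H_0^1(\Omega)\times L^2(\Omega)$, with $\|(u,v)\|^2=\|\nabla u\|^2+\|v\|^2$. Unmarked norms of functions are $L^2$ norms. The generator is
$$
\mathcal A(u,v)=\big(v,\operatorname{div}(\nabla u+a\nabla v)\big),
$$
defined for those $(u,v)\in H^1_0\times H^1_0$ whose image lies in $\mathcal H$. It satisfies
$$
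\operatorname{Re}\langle(i\lambda-\mathcal A)U,U\rangle=\int_\Omega a|\nabla v|^2,\qquad U=(u,v)\in D(\mathcal A),\ \lambda\in\mathbb R, \tag{1}
$$
and generates a contraction semigroup by the Lumer–Phillips theorem. Put
$$
R(\lambda)=\|(i\lambda-\mathcal A)^{-1}\|,\qquad M(t)=\sup_{0\ne U\in D(\mathcal A)}\frac{\|e^{t\mathcal A}U\|}{\|U\|+\|\mathcal AU\|}.
$$

**Theorem 1.** *Assume (A).*

1. *$\mathcal A$ has no spectrum on $i\mathbb R$, and $R(\lambda)\le C(1+|\lambda|)$ for all real $\lambda$.*
2. *$M(t)\le C/(1+t)$ for all $t\ge0$.*
3. *If $\Omega_2$ is a unit ball and $a=\mathbf 1_{\Omega_1}$, then*
$$
\limsup_{\lambda\to+\infty}\frac{R(\lambda)}\lambda>0\qquad\text{and}\qquad M(t)\ge\frac c{1+t}\quad\text{for all }t\ge0. \tag{2}
$$

This contains Theorems 1 and 2 of [5]. We do not need to assume their geometric control hypothesis.

### Previous results

In dimension one, Liu and Rao [7] obtained the rate $t^{-2}$ for a coefficient with a jump. In higher dimensions, Zhang [11] showed that exponential decay fails.

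For rough coefficients, Tebou [10] and Nasser, Noun and Wehbe [8] proved energy decay $1/t$ under geometric conditions, that is, $M(t)\le Ct^{-1/2}$. Burq [3] obtained this rate under the geometric control condition. See also [12] and the survey in the introduction of [1]. For sufficiently smooth coefficients, geometric control gives exponential decay [4].

The sharp bound $M(t)\le C/t$ and its optimality for the ball are due to Burq and Sun [5]. Theirs is the only proof I know.

- Their upper bound uses elliptic boundary parametrices at the scales $\lambda^{-1}$ and $\lambda^{-1/2}$, semiclassical measures at the boundary, and their propagation along the Melrose–Sjöstrand flow.
- Their lower bound uses asymptotics of Bessel zeros, wave front estimates for a mixed boundary problem, and a geometric optics correction.

### What is new

The main contribution is a proof of Theorem 1 that uses none of these tools. It also allows a $C^2$ interface, an arbitrary outer boundary and a measurable coefficient. The argument for the lower bound gives the following further result, which appears to be new.

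**Theorem 2.** *If $d\ge3$ and $\Sigma$ is smooth, then (2) holds for every $\Omega_2$ and every $a$ satisfying (A).*

Theorem 1 is proved in Sections 2–4. Section 5 proves Theorem 2 and is not needed for Theorem 1.

### Tools and credit

Apart from textbook facts, the proof of Theorem 1 quotes two results.

- **Borichev–Tomilov** [2, Theorem 2.4], also used in [5]. Suppose that $\mathcal A$ generates a bounded $C_0$-semigroup on a Hilbert space, has no spectrum on $i\mathbb R$, and satisfies $R(\lambda)=O(|\lambda|)$ as $|\lambda|\to\infty$. Then $\|e^{t\mathcal A}\mathcal A^{-1}\|=O(1/t)$.
- **Rellich's formula** [9]; see also [6, §2]. An $L^2$-normalized Dirichlet eigenfunction $\phi$ of the unit ball, with $-\Delta\phi=\lambda^2\phi$, satisfies $\int_{|x|=1}|\partial_\nu\phi|^2=2\lambda^2$.

The multiplier method goes back to Rellich and Morawetz. Step 2 below is an integrated version, for approximate solutions, of a boundary layer estimate of Hassell and Tao for Dirichlet eigenfunctions [6, Lemma 3.2]. In Section 4, two ideas come from [5]: the use of modes whose angular momentum is comparable to the frequency, and the final passage from quasimodes to $M(t)$.

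## 2. The high-frequency estimate

**Proposition 3.** *For all large $\lambda>0$ and all $U\in D(\mathcal A)$, we have $\|U\|\le C\lambda\|(i\lambda-\mathcal A)U\|$.*

The damping term is too rough for the classical multiplier $x\cdot\nabla u$. We therefore first mollify $u$ at the wavelength $1/\lambda$. The damping then also sees a layer of width $1/\lambda$ inside $\Omega_2$. Steps 1 and 2 show that the damped region and this layer carry little mass, and Step 3 applies the multiplier.

### Preliminaries

Put $s(x)=\operatorname{dist}(x,\Omega_2)$. Fix $\delta>0$ so small that
$$
W=\{0<s<\delta\}\qquad\text{and}\qquad V=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}
$$
are disjoint subsets of $\Omega_1$ on which $a\ge c>0$, and $W$ is a normal collar of $\Sigma$. The fundamental theorem of calculus along the normals gives
$$
\int_W|w|^2+\int_\Sigma|w|^2\le C\int_W|\nabla w|^2+C\int_{\{\delta/3<s<2\delta/3\}}|w|^2,\qquad w\in H^1(W). \tag{3}
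$$

Let $b$ be a real, compactly supported Lipschitz vector field, and let $w$ be $H^2$ near its support. Then
$$
2\operatorname{Re}\int(-\Delta w-\lambda^2w)\,b\cdot\nabla\bar w
=\int\Big(2\operatorname{Re}\sum_{j,k}\partial_jb_k\,\partial_jw\,\partial_k\bar w-(\operatorname{div}b)\big(|\nabla w|^2-\lambda^2|w|^2\big)\Big). \tag{4}
$$
Indeed, one integration by parts gives the first term on the right plus $\int b\cdot\nabla(|\nabla w|^2-\lambda^2|w|^2)$, and a second gives (4).

### Proof of Proposition 3

Put $h=1/\lambda$. Let $U=(u,v)$ have norm one, and set
$$
F=(f,g)=(i\lambda-\mathcal A)U,\qquad \varepsilon=\lambda\|F\|.
$$
We must bound $\varepsilon$ from below, so we may assume $\varepsilon\le1$. All constants are independent of $U$ and $\lambda$.

We have $i\lambda u=v+f$ and
$$
-\Delta u-\lambda^2u=G+\operatorname{div}P\quad\text{in }\Omega,\qquad\text{where } G=g+i\lambda f,\quad P=a\nabla v. \tag{5}
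$$
From Poincaré's inequality for $f$, from (1), and from $i\lambda u=v+f$, we get
$$
\|\nabla u\|^2+\lambda^2\|u\|^2=1+O(h),\qquad \|G\|\le C\varepsilon,\qquad \int a|\nabla v|^2\le\varepsilon h,\qquad \int a|\nabla u|^2\le Ch^3. \tag{6}
$$

**Step 1: the damped region.** Write $L=|\nabla u|^2-\lambda^2|u|^2$. Test (5) against $qu$, where $q$ is real and Lipschitz. By (6),
$$
\int qL+\operatorname{Re}\int\bar u\,\nabla q\cdot(\nabla u+P)=\operatorname{Re}\int q\,(G\bar u-P\cdot\nabla\bar u)=O(h\|q\|_\infty). \tag{7}
$$
Since $\|u\|=O(h)$, this gives $\int qL=O(h)$ for every fixed $q$. The choice $q=1$ yields
$$
\|\nabla u\|^2=\tfrac12+O(h),\qquad \lambda^2\|u\|^2=\tfrac12+O(h). \tag{8}
$$
Next take $q=ms$, extended by zero to $\Omega_2$. Since $q\le Ca$, we get
$$
\int q|u|^2=h^2\int q|\nabla u|^2+O(h^3)=O(h^3).
$$
Where $s>\delta/3$ we have $a\le Cq$. On $W$ we use (3) and (6). Altogether,
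$$
\int_\Omega a\big(|u|^2+|\nabla u|^2\big)+\int_\Sigma|u|^2\le Ch^3. \tag{9}
$$

**Step 2: the layer $S=\{x\in\Omega_2:\operatorname{dist}(x,\Sigma)<h\}$.** We claim that
$$
\int_S|u|^2\le Ch^3. \tag{10}
$$
Fix $\rho\in C^2(\overline{\Omega_2})$, positive in $\Omega_2$ and equal to $\operatorname{dist}(\cdot,\Sigma)$ near $\Sigma$. On $\Omega_2$ put
$$
n=\nabla\rho,\qquad r=h+\rho,\qquad X=\frac{n\cdot\nabla u}{r},\qquad Y=\frac u{r^2}.
$$
Note that $|n|^2=1+O(\rho)$. We integrate by parts three times.

(a) Apply (4) in $\Omega_2$ to $u$ and $b=(\rho/r)n$. There $P=0$, so $u\in H^2_{\rm loc}(\Omega_2)$. To justify this choice of $b$, use the compactly supported fields $(\rho-\tau)_+n/r$ and let $\tau\to0$. For fixed $h$, these fields and their derivatives converge boundedly almost everywhere.

Uniformly in $h$,
$$
b=O(1),\qquad \partial_jb_k=hr^{-2}n_jn_k+O(1),\qquad \operatorname{div}b=hr^{-2}+O(1).
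$$
By (5) and (6), the left side of (4) is $O(1)$. Dividing by $h$ gives
$$
2\|X\|^2=\int_{\Omega_2}r^{-2}L+O(\lambda).
$$

(b) Apply (7) with $q=h^2r^{-2}$ in $\Omega_2$ and $q=(1-s/\delta)_+$ in $\Omega_1$. Both formulas equal $1$ on $\Sigma$, so $q$ is Lipschitz, and $0\le q\le1$. In $\Omega_1$ the function $q$ is independent of $h$ and vanishes outside $W$. Hence $\Omega_1$ contributes $O(h)$ by (6) and (9). In $\Omega_2$ we have $\nabla q=-2h^2r^{-3}n$. Dividing by $h^2$ gives
$$
\int_{\Omega_2}r^{-2}L=2\operatorname{Re}\langle X,Y\rangle+O(\lambda).
$$

(c) Integrate over $\Omega_2$ the identity
$$
\operatorname{div}\big(r^{-3}|u|^2n\big)=2\operatorname{Re}(X\bar Y)-3|Y|^2+O(h^{-3}|u|^2).
$$
The boundary term $-h^{-3}\int_\Sigma|u|^2$ is $O(1)$ by (9), and $h^{-3}\|u\|^2=O(\lambda)$. Therefore
$$
2\operatorname{Re}\langle X,Y\rangle=3\|Y\|^2+O(\lambda).
$$

Together, (a), (b) and (c) give
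$$
0\le\|X-Y\|^2=\big(\tfrac32-3+1\big)\|Y\|^2+O(\lambda).
$$
Hence $\|Y\|^2\le C\lambda$. Since $r\le2h$ on $S$, this proves (10).

**Step 3: the multiplier $x\cdot\nabla$.** Fix a nonnegative $\eta\in C_c^\infty(\{|x|<\frac1{2d}\})$ with $\int\eta=1$, and put $\eta_h=h^{-d}\eta(\cdot/h)$. Extend $u,G,P,a$ by zero outside $\Omega$, and let $z=\eta_h*u$.

Fix $b\in C_c^\infty(\Omega;\mathbb R^d)$ with $b(x)=x$ on $K=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta/2\}$. Let $I$ be the common value of the two sides of (4) for this $b$ and $w=z$.

*The right side of (4).* For small $h$, the values of $z$ outside $K$ depend only on $u|_V$. So Young's inequality and (9) give $\int_{\mathbb R^d\setminus K}(|\nabla z|^2+\lambda^2|z|^2)=O(h)$. Consequently
$$
I=d\lambda^2\|z\|^2-(d-2)\|\nabla z\|^2+O(h).
$$
We have $\|\nabla z\|\le\|\nabla u\|$ and $\lambda\|z-u\|\le\frac1{2d}\|\nabla u\|$. By (8),
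$$
I\ge\frac d2\Big(1-\frac1{2d}\Big)^2-\frac{d-2}2-Ch\ \ge\ \frac12-Ch. \tag{11}
$$

*The left side of (4).* For small $h$, equation (5) gives, near $\operatorname{supp}b$,
$$
-\Delta z-\lambda^2z=\eta_h*G+\sum_j(\partial_j\eta_h)*P_j .
$$
The first term contributes $O(\varepsilon)$ to $I$. For the second, write $\nabla z=(\nabla\eta_h)*u$ and use
$$
\int|\nabla\eta_h(\xi-x)|\,|\nabla\eta_h(\xi-y)|\,d\xi\le Ch^{-d-2}\mathbf 1_{\{|x-y|<h\}}.
$$
With $a_h(y)=h^{-d}\int_{|x-y|<h}a(x)\,dx$, the Cauchy–Schwarz inequality gives
$$
\begin{aligned}
|I|&\le C\varepsilon+Ch^{-d-2}\iint_{|x-y|<h}a(x)|\nabla v(x)|\,|u(y)|\,dx\,dy\\
&\le C\varepsilon+Ch^{-2}\Big(\int a|\nabla v|^2\Big)^{1/2}\Big(\int a_h|u|^2\Big)^{1/2}.
\end{aligned}
$$
By (A), $a_h\le C(a+h)$ in $\Omega_1$. Also $a_h\le C$ in $S$, and $a_h=0$ in $\Omega_2\setminus S$. Hence (8), (9) and (10) give $\int a_h|u|^2\le Ch^3$. By (6),
$$
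|I|\le C\varepsilon+Ch^{-2}(\varepsilon h)^{1/2}h^{3/2}\le C\varepsilon^{1/2}.
$$

Comparing with (11), we find $\varepsilon\ge c>0$ for all small $h$. ∎

## 3. Proof of parts 1 and 2 of Theorem 1

Let $\lambda\in\mathbb R$. The equation $(i\lambda-\mathcal A)(u,v)=(f,g)$ is equivalent to $v=i\lambda u-f$ together with
$$
T_\lambda u:=-\operatorname{div}\big((1+i\lambda a)\nabla u\big)-\lambda^2u=g+i\lambda f-\operatorname{div}(a\nabla f).
$$
The operator $T_\lambda:H_0^1\to H^{-1}$ is the sum of a coercive operator and a compact one. So it is invertible as soon as it is injective.

Injectivity is clear for $\lambda=0$. Suppose $\lambda\ne0$ and $T_\lambda u=0$. The imaginary part of $\langle T_\lambda u,u\rangle=0$ gives $a\nabla u=0$. Hence $-\Delta u=\lambda^2u$ in $\Omega$, and $u$ is real analytic. In $W$ we have $\nabla u=0$, so $u=-\lambda^{-2}\Delta u=0$ there. Since $\Omega$ is connected, $u=0$.

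Thus $\mathcal A$ has no spectrum on $i\mathbb R$, and $R$ is continuous. Complex conjugation shows that $R$ is even, so Proposition 3 gives part 1. Part 2 follows from the Borichev–Tomilov theorem and $M(t)\le1$. ∎

## 4. Proof of part 3 of Theorem 1

We apply the resolvent to an eigenfunction of the undamped region. For the moment, let $\Sigma$ be any smooth interface, and let $\nu$ be the normal pointing out of $\Omega_2$. Let $\phi$ be a real Dirichlet eigenfunction of $\Omega_2$, with $-\Delta\phi=\lambda^2\phi$ and $\|\phi\|=1$. Extend it by zero, and put
$$
(u,v)=(i\lambda-\mathcal A)^{-1}(0,\phi).
$$
Then $v=i\lambda u$, and $-\Delta u-\lambda^2u=\phi$ in $\Omega_2$. Testing this equation against $\phi$, and using (1), we get
$$
1=\int_{\Omega_2}(\nabla u\cdot\nabla\phi-\lambda^2u\phi)=\int_\Sigma u\,\partial_\nu\phi,\qquad\qquad \lambda^2\int a|\nabla u|^2\le R(\lambda). \tag{12}
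$$

Now let $\Omega_2=\{|x|<1\}$ and $a=\mathbf 1_{\Omega_1}$. Let $\Theta$ be a real spherical harmonic of degree $\ell\ge1$ with $\int_\Sigma\Theta^2=1$. Take for $\phi$ the lowest eigenfunction of the form $w(|x|)\Theta(x/|x|)$. Its eigenvalue is
$$
\lambda_\ell^2=\min_{w\ne0,\ w(1)=0}\frac{\int_0^1\big(w'^2+\ell(\ell+d-2)r^{-2}w^2\big)r^{d-1}dr}{\int_0^1w^2r^{d-1}dr}.
$$
Clearly $\lambda_\ell\ge\ell$, and one fixed test function $w\in C_c^\infty(0,1)$ gives $\lambda_\ell\le C\ell$. By Rellich's formula, $\partial_\nu\phi=\pm\sqrt2\,\lambda_\ell\Theta$.

Put $k=\ell+d-2$. The function $H=|x|^{-k}\Theta(x/|x|)$ is harmonic for $x\ne0$. With $u$ extended by zero, Green's formula gives
$$
\int_{|x|>1}|\nabla H|^2=k,\qquad \int_{|x|>1}\nabla u\cdot\nabla H=k\int_\Sigma u\Theta .
$$
By (12) and the Cauchy–Schwarz inequality,
$$
1=2\lambda_\ell^2\Big|\int_\Sigma u\Theta\Big|^2\le\frac{2\lambda_\ell^2}{k}\int_{\Omega_1}|\nabla u|^2\le\frac2kR(\lambda_\ell).
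$$
So for every integer $\ell\ge1$,
$$
\ell\le\lambda_\ell\le C\ell\qquad\text{and}\qquad R(\lambda_\ell)\ge c\ell. \tag{13}
$$
This proves the first half of (2).

By (13), there is $U\in D(\mathcal A)$ with $\|U\|=1$ and $\|(i\lambda_\ell-\mathcal A)U\|\le C/\ell$. In particular $\|\mathcal AU\|\le C\ell$. The time derivative of $e^{-i\lambda_\ell t}e^{t\mathcal A}U$ has norm at most $C/\ell$, so
$$
\|e^{t\mathcal A}U\|\ge1-Ct/\ell .
$$
Given $t\ge0$, take $\ell=\lceil C_1(1+t)\rceil$ with $C_1$ a large constant. Then $\|e^{t\mathcal A}U\|\ge\frac12$, and $M(t)\ge c/(1+t)$. This completes the proof of Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

By the last paragraph, it suffices to find, for every large $\ell$, a frequency $\lambda_\ell$ satisfying (13).

**Reduction to a Neumann trace.** Let $\phi$ and $u$ be as in (12), with $\lambda\ge1$. In $W$ we have $T_\lambda u=0$. Testing against $s(\delta-s)_+u$ gives
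$$
\int_Ws(\delta-s)|u|^2\le C\|\nabla u\|_{L^2(W)}\|u\|_{H^1(W)}.
$$
By (3), it follows that $\|u\|_{H^1(W)}\le C\|\nabla u\|_{L^2(W)}$. The trace theorem and (12) then yield
$$
1\le\|u\|_{H^{1/2}(\Sigma)}^2\|\partial_\nu\phi\|^2_{H^{-1/2}(\Sigma)}\le C\lambda^{-2}R(\lambda)\,\|\partial_\nu\phi\|_{H^{-1/2}(\Sigma)}^2. \tag{14}
$$

**Averaging over eigenfunctions.** Let $(\phi_j)$ be a real orthonormal Dirichlet eigenbasis of $\Omega_2$, with eigenvalues $\omega_j^2$. Put $\psi_j=\partial_\nu\phi_j$ and $J=\{j:\ell\le\omega_j\le2\ell\}$. Let $(e_k)_{k\ge1}$ be an orthonormal eigenbasis of $(1-\Delta_\Sigma)^{1/2}$, with eigenvalues $\mu_k$ in increasing order. We use two known facts:

- Weyl's law gives $\#J\asymp\ell^d$ for large $\ell$, and $\mu_k\asymp k^{1/(d-1)}$.
- By [6, Theorem 1.1], $\|\psi_j\|_{L^2(\Sigma)}\le C\omega_j$.

For $\varphi=\sum_{j\in J}c_j\phi_j$, the trace inequality and elliptic regularity give
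$$
\|\partial_\nu\varphi\|^2_{L^2(\Sigma)}\le C\|\varphi\|_{H^1(\Omega_2)}\|\varphi\|_{H^2(\Omega_2)}\le C\ell^3\sum_{j\in J}|c_j|^2.
$$
By duality, $\sum_{j\in J}|\langle\psi_j,e_k\rangle|^2\le C\ell^3$ for every $k$. Splitting the sum over $k$ at $\mu_k=\ell$, we obtain
$$
\sum_{j\in J}\|\psi_j\|^2_{H^{-1/2}}=\sum_k\mu_k^{-1}\sum_{j\in J}|\langle\psi_j,e_k\rangle|^2\le C\ell^3\sum_{\mu_k\le\ell}\mu_k^{-1}+\ell^{-1}\sum_{j\in J}\|\psi_j\|^2_{L^2(\Sigma)}\le C\ell^{d+1}.
$$
The last step uses $\sum_{\mu_k\le\ell}\mu_k^{-1}\le C\ell^{d-2}$, which holds because $d\ge3$.

Hence some $j\in J$ satisfies $\|\psi_j\|^2_{H^{-1/2}}\le C\ell$. By (14), $R(\omega_j)\ge c\ell$, so (13) holds with $\lambda_\ell=\omega_j$. ∎
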